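\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Poi}{Poi}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\eps}{\varepsilon}

\title{Total variation and separation profiles of the involution walk\\ over the whole range of its parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A step of the involution walk on $S_n$ chooses a random perfect matching and swaps each matched pair with probability $1-p$. Its total variation profile is known for fixed $p$. This paper finds the total variation distance at every time, up to an error that vanishes uniformly over all $p\in[0,1]$. In particular there is cutoff at $\log_{1/p}(n)$ whenever $p=n^{-o(1)}$, and no other sequence of parameters has cutoff at a diverging time. The separation distance is shown to be $1-e^{-np^t}(1-|2p-1|^{nt/2})+o(1)$, uniformly over all $p$ and all $t\geq 12$. This gives separation cutoff with a Gumbel profile, which is new even for $p=\frac12$, and proves Bernstein's conjectured separation bound inside the cutoff window. The proofs replace the usual $L^2$ bound by pointwise Fourier inversion at permutations with few cycles.
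\end{abstract}

\section{Introduction}

Let $n$ be even and $0\leq p\leq 1$. One step of the involution walk pairs off $n$ cards uniformly at random. Each pair, independently, is left in place with probability $p$ and exchanged with probability $1-p$. At $p=1-2/n$ a step contains one transposition on average, and the walk resembles the transposition walk of Diaconis and Shahshahani \cite{DS}. At $p=0$ it is the fixed point free involution walk, which Lulov \cite{Lulov} showed is mixed, apart from its sign, after three steps. This paper determines how the walk converges at every value of $p$.

Bernstein \cite{Bernstein} introduced the walk. For fixed $p\geq\frac12$ she placed its mixing time between $\log_{1/p}(n)$ and $\log_{2/(1+p)}(n)$, and she conjectured cutoff at $\log_{1/p}(n)$ for all $p$ bounded away from $0$. Teyssier \cite[Theorem 1.2]{T26} recently proved cutoff and found the total variation profile for each fixed $p\in(0,1)$. He also found the profile of every walk generated by a single conjugacy class with a positive proportion of fixed points. Both results rest on the character bound of Olesker-Taylor, Teyssier and Th\'evenin \cite{OTT}, which requires that proportion to be bounded below.

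Write $P$ for the law of one step and $U$ for the uniform law on $S_n$. The two distances studied here are
\[ d_{TV}(t)=\|P^{*t}-U\|_{TV},\qquad \sep(t)=\max_{\sigma\in S_n}\left(1-n!P^{*t}(\sigma)\right).\]
Both are governed by the expected number of cards never moved and the expected sign,
\[ \mu=np^t,\qquad \beta=(2p-1)^{nt/2}.\]
Let $\Phi(\mu)=\|\Poi(1+\mu)-\Poi(1)\|_{TV}$. Theorem \ref{thm:tv} shows that, uniformly over $p\in[0,1]$ and $t\geq3$,
\begin{equation}\label{eq:tv}
d_{TV}(t)=\max\left\{\Phi(\mu),\tfrac12|\beta|\right\}+o(1),
\end{equation}
while $d_{TV}(t)=1-o(1)$ for $t\leq2$. This contains Teyssier's theorem on the involution walk. It also covers $p\to1$ at any rate, which is the rest of the range of Bernstein's conjecture, and $p\to0$ at any rate. Corollary \ref{cor:cutoff} deduces that the walk has cutoff at a diverging time exactly when $p=n^{-o(1)}$.

For separation distance, Bernstein conjectured that $\sep(\log_2(n)+c)\leq2^{-c}$ when $p=\frac12$. Theorem \ref{thm:sep} shows that, uniformly over $p\in[0,1]$ and $t\geq12$,
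\begin{equation}\label{eq:sep}
\sep(t)=1-e^{-\mu}(1-|\beta|)+o(1).
\end{equation}
So for $p=n^{-o(1)}$ there is also separation cutoff at $\log_{1/p}(n)$. At $p=\frac12$ the profile is $1-\exp(-2^{-c})$, which gives the conjectured inequality for bounded $c$ and large $n$. Bernstein reached it by supposing that an $n$-cycle is least likely at all times, and Proposition \ref{prop:counter} shows that this stronger statement is false. The closest earlier results on separation concern the transposition walk, for which White \cite{White} proved cutoff by a strong stationary time and Francis and Nestoridi \cite{FN} found the profile. For $3\leq t\leq11$ only the lower bound in (\ref{eq:sep}) is proved here. This leaves nothing open when $p\geq n^{-1/12}$, since the right side then tends to $1$ at those times.

A direct $L^2$ bound cannot give (\ref{eq:tv}). The event that no card moves already makes the squared norm of the density at least $n!p^{nt}\geq(\mu/e)^n$. Instead, the density is evaluated at permutations most of whose points lie on a few cycles. There the Murnaghan--Nakayama rule removes all but thin Young diagrams, whose dimensions are small enough for classical character bounds to suffice. Characters at permutations with few cycles were exploited for covering problems by Larsen and Shalev \cite{LS}. The largest eigenvalues are handled by the character polynomial, as in \cite{Bernstein}, and are summed as in \cite{T20}.

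Separation requires a lower bound at every permutation, including those with many short cycles. As in Aldous and Diaconis \cite{AD}, the walk is cut into two halves. Here each half is far from mixed, with about $\sqrt n$ cards unmoved. The main step shows that it is nevertheless nearly uniform outside a random set of about that size. Jain and Sawhney \cite{JS} proved an approximation of this kind for transpositions near the mixing time.

Section \ref{background} collects the facts needed about characters, and Section \ref{eigen} bounds the eigenvalues. Sections \ref{upper} and \ref{lower} prove (\ref{eq:tv}). Section \ref{separation} proves (\ref{eq:sep}).

\section{Background}\label{background}

Throughout, $m=n/2$, $q=1-p$, and $n$ is large. The letters $c,C$ denote positive constants that may change from line to line, and $(x)_j$ is the falling factorial. Uniform limits are proved by taking arbitrary sequences $p=p_n$, $t=t_n$ and passing to subsequences. When $\mu$ is assumed bounded, constants may depend on the bound. Permutations are composed from right to left, and $f_\ell(\sigma)$ is the number of $\ell$-cycles of $\sigma$.

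Let $X_t$ be the walk at time $t$ and $F_t=n!P^{*t}$ its density. For a partition $\lambda$ of $n$, with character $\chi_\lambda$ and dimension $d_\lambda$, the corresponding eigenvalue is $\psi_\lambda=\E\chi_\lambda(X_1)/d_\lambda$. Since $P$ is a class function,
\begin{equation}\label{eq:fourier}
\E\chi_\lambda(X_t)=d_\lambda\psi_\lambda^t,\qquad F_t=\sum_\lambda d_\lambda\psi_\lambda^t\chi_\lambda .
\end{equation}
The \emph{level} of $\lambda$ is $k=n-\max(\lambda_1,\lambda_1')$. Thus $\lambda$ or its conjugate $\lambda'$ equals $[n-k,\nu]$ with $\nu\vdash k$, and there are at most $2e^{3\sqrt k}$ partitions of level $k$. The hook length formula gives
\begin{equation}\label{eq:dim}
d_\lambda\leq\binom nk d_\nu,\qquad\text{and}\qquad d_\lambda\geq e^{-2k/n}\binom nk d_\nu\quad\text{if }k\leq n/4.
\end{equation}

Let $\mathsf s_\nu,\pp_\ell,\mathsf h_j,\mathsf e_j$ be the usual symmetric functions, and put $\mathsf E=\sum_{j\geq0}(-1)^j\mathsf e_j$. The character polynomial \cite[I.7]{Mac} can be written with the Hall inner product as
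\begin{equation}\label{eq:charpoly}
\chi_{[n-k,\nu]}(\sigma)=\Big\langle \mathsf s_\nu,\ \mathsf E\prod_{\ell}(1+\pp_\ell)^{f_\ell(\sigma)}\Big\rangle .
\end{equation}
This holds for every partition $[n-k,\nu]$, by expanding the Jacobi--Trudi determinant along its first row. Since $\chi_{\lambda'}=\sgn\cdot\chi_\lambda$, a character of level $k$ depends only on $f_1,\dots,f_k$ and the sign. To estimate (\ref{eq:charpoly}), recall that $\mathsf s_\nu$ has inner product at most $d_\nu$ in absolute value with any product of power sums. Also, the absolute values of the coefficients of $\mathsf e_j$ in the power sum basis add up to $1$.

Two published character bounds will be used.

\begin{proposition}[Roichman \cite{Roichman}]
There are constants $b>0$ and $0<\alpha<1$ such that for $n>4$, $\lambda\vdash n$ and $\sigma\in S_n$,
\[ |\chi_\lambda(\sigma)|/d_\lambda\leq\max(\lambda_1/n,\lambda_1'/n,\alpha)^{b(n-f_1(\sigma))}.\]
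\end{proposition}

For $\lambda$ of level $k$ the maximum is at most $1-(1-\alpha)k/n$. This gives the first bound below, and averaging over one step gives the second:
\begin{equation}\label{eq:roich}
|\chi_\lambda(\sigma)|/d_\lambda\leq e^{-ck(n-f_1(\sigma))/n},\qquad |\psi_\lambda|\leq e^{-cqk}.
\end{equation}

\begin{proposition}[Fomin--Lulov \cite{FL}]\label{prop:FL}
For $\kappa\vdash 2b$,
\[\chi_\kappa(2^b)^2\leq 4^b\binom{2b}{b}^{-1}d_\kappa\leq(2b+1)d_\kappa.\]
\end{proposition}

For the rest of the paper $r=\lceil\log^2n\rceil$.

\begin{definition}
A diagram is \emph{$u$-thin} if at most $u$ of its boxes lie outside the union of its first $2r$ rows and first $2r$ columns. A permutation is \emph{$u$-tame} if at most $u$ points lie outside its $2r$ longest cycles.
\end{definition}

\begin{lemma}\label{lem:thin}
(a) If $\sigma\in S_n$ has $j$ cycles, then $|\chi_\lambda(\sigma)|\leq n^j$.

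(b) If $\sigma$ is $u$-tame and $\chi_\lambda(\sigma)\neq0$, then $\lambda$ is $u$-thin.

(c) There are at most $(4r+1)^an^u$ ways to remove $a$ corner boxes in succession from a $u$-thin diagram with at most $n$ boxes.
\end{lemma}
\begin{proof}
A diagram has at most $n$ removable border strips, so (a) follows from the Murnaghan--Nakayama rule. For (b), apply the rule removing the $2r$ longest cycles last. It shows that $\lambda$ contains a diagram with at least $n-u$ boxes that is a union of at most $2r$ border strips. Each strip meets the main diagonal at most once, so this diagram lies in the first $2r$ rows and columns. For (c), each box removed is the last in one of $2r$ rows, the last in one of $2r$ columns, or neither. The third case occurs at most $u$ times, with at most $n$ choices each time.
\end{proof}

\section{Decay of Eigenvalues}\label{eigen}

Each pair of the matching contributes either two fixed points or one $2$-cycle to a step. Averaging (\ref{eq:charpoly}) therefore gives, for $\lambda=[n-k,\nu]$,
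\begin{align}
d_\lambda\psi_\lambda&=\left\langle\mathsf s_\nu,\ \mathsf E\,(1+2p\,\pp_1+p\,\pp_1^2+q\,\pp_2)^m\right\rangle,\label{eq:eig}\\
d_\lambda\psi_{\lambda'}&=\left\langle\mathsf s_\nu,\ \mathsf E\,(p-q+2p\,\pp_1+p\,\pp_1^2-q\,\pp_2)^m\right\rangle.\label{eq:eigconj}
\end{align}
The first bound discards the signs in these formulas, as is done in \cite{Bernstein}.

\begin{lemma}\label{lem:theta}
Let $\lambda$ have level $1\leq k\leq n/4$. Put $x=k/(n-1)$ and $\theta=((1-x)p^2+x)^{1/2}$. Then $|\psi_\lambda|\leq e^{C\sqrt{k/n}}\theta^k$.
\end{lemma}
\begin{proof}
By continuity assume $p>0$. Let $b_j$ be the coefficient of $z^j$ in $(1+2pz+z^2)^m$. Both (\ref{eq:eig}) and (\ref{eq:eigconj}) are at most $d_\nu\sum_{j\leq k}b_j$ in absolute value.

Fix a perfect matching, and let $W$ count its pairs that lie inside a uniform $j$-subset of $[n]$. Then $b_j=\binom nj\E p^{j-2W}$. Let $j'$ be the largest odd integer not exceeding $j$. For $j\leq k$ and $2i\leq j$,
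\[ \E\binom Wi=\binom mi\frac{(j)_{2i}}{(n)_{2i}}=\binom{\lfloor j/2\rfloor}{i}\prod_{l=0}^{i-1}\frac{j'-2l}{n-1-2l}\leq\binom{\lfloor j/2\rfloor}{i}x^i.\]
Hence $\E p^{-2W}\leq(1+(p^{-2}-1)x)^{j/2}$, that is, $b_j\leq\binom nj\theta^j$. Since $\theta\geq\sqrt{k/n}$, lowering $j$ by one multiplies $\binom nj\theta^j$ by at most $\frac43\sqrt{k/n}\leq\frac23$. Sum the geometric series and use (\ref{eq:dim}).
\end{proof}

When $p$ is very close to $1$, the prefactor in Lemma \ref{lem:theta} would be raised to too high a power. The next lemma reduces such $p$ to a single value. Put $q_0=\log^{-2}n$ and $p_0=1-q_0$.

\begin{lemma}\label{lem:jensen}
Let $q<q_0$ and $t_0=t\log(1-2q)/\log(1-2q_0)$. Then $0\leq\psi_\lambda(p)^t\leq\psi_\lambda(p_0)^{t_0}$ for every $\lambda$, and $p_0^{t_0}\leq2(p^t+n^{-2})$.
\end{lemma}
\begin{proof}
The eigenvalue $\psi_\lambda$ is the normalized trace of $\prod_{i=1}^m(p+q\tau_i)$, where $\tau_i$ is the transposition $(2i-1,2i)$. The $\tau_i$ can be diagonalized simultaneously. So $\psi_\lambda=\E(1-2q)^J$, where $J$ is the number of $\tau_i$ acting as $-1$ on a uniformly chosen vector of a common eigenbasis. As $t_0/t\leq1$, the first claim is Jensen's inequality. The second follows from $p_0^{t_0}=(p^t)^{1+O(q_0)}$ and $q_0\log n\to0$.
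\end{proof}

\begin{proposition}\label{prop:low}
For all $p$, all real $t\geq3$, and all $\lambda$ of level $1\leq k\leq n/4$,
\[ |\psi_\lambda|^t\leq C^k\left(p^t+(k/n)^{3/2}\right)^k.\]
\end{proposition}
\begin{proof}
The number $\theta^t$ is the power mean of order $2/t$ of $p^t$ and $1$, with weights $1-x$ and $x$. Power means increase with their order, so
\[\theta^t\leq\left((p^t)^{2/3}+x\right)^{3/2}\leq C\left(p^t+(k/n)^{3/2}\right).\]
If $t\leq2\log^3n$, then $e^{Ct\sqrt{k/n}}\leq2^k$ and Lemma \ref{lem:theta} gives the claim. If $t$ is larger and $q\geq q_0$, use $|\psi_\lambda|\leq1$ and the bound at time $2\log^3n$, noting that $p^{2\log^3n}\leq n^{-2}$. If $q<q_0$, apply Lemma \ref{lem:jensen} and the bound for $(p_0,t_0)$. That requires $t_0\geq3$, but if $t_0<3$ then $p^t\geq\frac14$ and the claim is trivial.
\end{proof}

For thin diagrams of high level, the decay of the eigenvalue overcomes the dimension long before the mixing time.

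\begin{proposition}\label{prop:high}
Let $t\geq3$ and $p^t\leq\eps$, where $n^{-1}\leq\eps\leq n^{-1/6}$. If $\lambda$ is $u$-thin and has level $k\geq n\eps\log^3n$, then
\[ d_\lambda|\psi_\lambda|^t\leq n^ue^{-ck}.\]
\end{proposition}
\begin{proof}
The diagram $\nu$ is also $u$-thin, so (\ref{eq:dim}) and Lemma \ref{lem:thin}(c) give $d_\lambda\leq n^u(Crn/k)^k$.

\smallskip\noindent Case 1: $k\leq n/\log^6n$. By Proposition \ref{prop:low},
\[ d_\lambda|\psi_\lambda|^t\leq n^u\left(Cr\left(n\eps/k+\sqrt{k/n}\right)\right)^k\leq n^u(C/\log n)^k.\]

\noindent Case 2: $k>n/\log^6n$ and $p\geq e^{-\sqrt{\log n}}$. Here $d_\lambda\leq n^u(C\log^8n)^k$, while
\[ qt\geq\frac{t\log(1/p)}{1+\log(1/p)}\geq c\sqrt{\log n}.\]
The claim follows from (\ref{eq:roich}).

\smallskip\noindent Case 3: $k>n/\log^6n$ and $p<e^{-\sqrt{\log n}}$. By the branching rule, $\chi_\lambda(1^{2j},2^{m-j})=\sum_\kappa d_{\lambda/\kappa}\chi_\kappa(2^{m-j})$, where $\kappa\vdash n-2j$ and $d_{\lambda/\kappa}$ counts standard skew tableaux. Cauchy--Schwarz, Proposition \ref{prop:FL} and Lemma \ref{lem:thin}(c) give
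\[ \chi_\lambda(1^{2j},2^{m-j})^2\leq\Big(\sum_\kappa d_{\lambda/\kappa}\Big)\Big((n+1)\sum_\kappa d_{\lambda/\kappa}d_\kappa\Big)\leq(4r+1)^{2j}n^u(n+1)d_\lambda.\]
Take square roots and average over $j$, which is binomial with parameters $m$ and $p$. The mean of $(4r+1)^j$ is at most $e^{2rpn}$, so $d_\lambda\psi_\lambda^2\leq(n+1)n^ue^{4rpn}=n^ue^{o(k)}$. A third factor $|\psi_\lambda|$ is at most $e^{-ck}$ by (\ref{eq:roich}).
\end{proof}

It remains to evaluate the eigenvalues of bounded level. The estimate (\ref{eq:fixed}) below is the analogue for this walk of the character asymptotics in \cite{T26}.

\begin{proposition}\label{prop:fixed}
Suppose $t\geq3$ and $\mu$ is bounded. Then $\mu\beta\to0$. For fixed $k\geq1$ and $\lambda=[n-k,\nu]$,
\[ d_\lambda\psi_\lambda^t=\frac{\mu^kd_\nu}{k!}+o(1),\qquad d_\lambda\psi_{\lambda'}^t=o(1).\]
\end{proposition}
\begin{proof}
Constants here may depend on $k$. By (\ref{eq:dim}), $d_\lambda=(1+O(1/n))n^kd_\nu/k!$. If $\mu\to0$, the claims follow from Proposition \ref{prop:low}. So assume $\mu\geq c$, which gives $p\geq cn^{-1/3}$ and $qt=O(\log n)$.

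Expand (\ref{eq:eig}) into terms with $a$ factors $2p\,\pp_1$, with $b$ factors $p\,\pp_1^2+q\,\pp_2$, and with $\mathsf e_j$, where $a+2b+j=k$. The term $a=k$ is $\binom mk(2p)^kd_\nu$. Every other term is
\[O\left((np)^an^b\right)=O\left((np)^k(np^2)^{-b}(np)^{-j}\right).\]
So $\psi_\lambda=p^k(1+O(1/(np^2)))$. The same expansion shows that $\psi_\lambda-p^k$ is a polynomial in $p$ of degree at most $k$ with coefficients $O(1/n)$. It vanishes at $p=1$, so it is $O(q/n)$. Using the first estimate for $p\leq\frac12$ and the second for $p>\frac12$,
\begin{equation}\label{eq:fixed}
\psi_\lambda=p^k\left(1+O\left(\frac{q}{np^2}\right)\right).
\end{equation}
Since $qt/(np^2)=O(n^{-1/3}\log n)$, this proves the claim for $\lambda$.

By (\ref{eq:eigconj}), $|\psi_{\lambda'}|\leq C|p-q|^{m-k}$. This is at most $e^{-\sqrt n}$ if $q\geq q_0$. If $q<q_0$, then $t_0\to\infty$ in Lemma \ref{lem:jensen}, so again $|\psi_{\lambda'}|^t\leq e^{-\sqrt n}$. The same argument with $k=0$ gives $\beta\to0$.
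\end{proof}

\section{Upper Bound on Mixing}\label{upper}

Write $F_t^{<L}$ for the part of the sum in (\ref{eq:fourier}) over levels less than $L$.

\begin{proposition}\label{prop:tail}
Let $t$ and $\eps$ be as in Proposition \ref{prop:high}, and let $L\geq n\eps\log^3n$. For every $u$-tame $\sigma$,
\[ |F_t(\sigma)-F_t^{<L}(\sigma)|\leq n^{2r+2u}e^{-cL}.\]
\end{proposition}
\begin{proof}
By Lemma \ref{lem:thin}, only $u$-thin $\lambda$ contribute, and $|\chi_\lambda(\sigma)|\leq n^{2r+u}$. Apply Proposition \ref{prop:high} to the at most $2e^{3\sqrt k}$ partitions of each level $k\geq L$.
\end{proof}

\begin{theorem}\label{thm:density}
If $t\geq3$ and $\mu$ is bounded, then
\[ \left\|F_t-e^{-\mu}(1+\mu)^{f_1}-\beta\sgn\right\|_{L^1(U)}\to0.\]
\end{theorem}
\begin{proof}
Let $M\geq1$ bound $\mu$, and put $H=e^{-\mu}(1+\mu)^{f_1}+\beta\sgn$. Let $\Omega$ be the set of $0$-tame permutations. A uniform permutation has at most $1+\log n$ cycles on average, so $U(\Omega)\to1$. Proposition \ref{prop:tail}, with $\eps=M/n$ and $L=\log^4n$, shows that $F_t-F_t^{<L}\to0$ uniformly on $\Omega$.

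Fix $K$. The sum of $d_\lambda^2$ over level $k$ is at most $2n^{2k}/k!$. For $1\leq k<L$, Proposition \ref{prop:low} gives $|\psi_\lambda|^t\leq(C/n)^k$. By orthogonality of characters,
\[ \|F_t^{<L}-F_t^{<K}\|_{L^2(U)}^2\leq2\sum_{k\geq K}\frac{C^{2k}}{k!}.\]
Since $\sum_{\nu\vdash k}d_\nu\mathsf s_\nu=\pp_1^k$, formula (\ref{eq:charpoly}) gives the identity of \cite{T20},
\[ \frac1{k!}\sum_{\nu\vdash k}d_\nu\chi_{[n-k,\nu]}=[z^k]\,e^{-z}(1+z)^{f_1}.\]
So by Proposition \ref{prop:fixed}, $F_t^{<K}$ is within $o(1)$ in $L^2(U)$ of $\beta\sgn+\sum_{k<K}\mu^k[z^k]e^{-z}(1+z)^{f_1}$. As $\E_U\binom{f_1}{j}\leq1/j!$, this function is within $\sum_{k\geq K}(2M)^k/k!$ of $H$ in $L^1(U)$. Letting $n\to\infty$ and then $K\to\infty$ shows that $\E_U[|F_t-H|\one_\Omega]\to0$.

Finally, $H$ is bounded in $L^2(U)$ and $\E_UH\to1$. Hence $\E_U[|H|\one_{\Omega^c}]\to0$ and $\E_U[F_t\one_\Omega]\to1$. Since $F_t$ is a probability density, $\E_U[F_t\one_{\Omega^c}]\to0$ as well.
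\end{proof}

\section{Lower Bound on Mixing}\label{lower}

Theorem \ref{thm:density} leaves out $\mu\to\infty$ and $t\leq2$. In both cases the walk is far from uniform.

\begin{lemma}\label{lem:unmoved}
The number $N_t$ of points fixed by each of the first $t$ steps has mean $\mu$ and variance at most $2\mu$. Consequently $d_{TV}(t)\to1$ if $\mu\to\infty$.
\end{lemma}
\begin{proof}
A step fixes a given point with probability $p$. It fixes two given points with probability $p((1-x)p+x)$, where $x=1/(n-1)$. By convexity,
\[\E N_t(N_t-1)\leq n(n-1)p^t(p^t+x)\leq\mu^2+\mu.\]
If $\mu\to\infty$, the event $f_1\geq\mu/2$ has probability tending to $1$ for the walk, and at most $2/\mu$ under $U$.
\end{proof}

\begin{proposition}\label{prop:two}
Uniformly in $p$, $d_{TV}(2)\to1$.
\end{proposition}
\begin{proof}
Let $\mathcal B$ be the set of permutations with at most $r$ cycles and with $f_\ell=1$ for some $\ell\leq\sqrt n$. Under $U$ the counts $f_1,f_2,\dots$ converge to independent Poisson variables of means $1/\ell$. Since $\sum 1/\ell$ diverges, $U(\mathcal B)\to1$.

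The $2$-cycles of two involutions $x,y$ form a graph whose components are alternating paths and alternating cycles. A path with $\ell$ vertices carries one $\ell$-cycle of $xy$, and a cycle with $2\ell$ vertices carries two. There are $(f_1(x)+f_1(y))/2$ paths. So $xy\in\mathcal B$ requires $f_1(x)+f_1(y)\leq2r$ and a path with at most $\sqrt n$ vertices.

Condition on such values of $f_1(x)$ and $f_1(y)$. Reveal the path from a fixed point of $x$ or $y$ one edge at a time. At each of its first $\sqrt n$ vertices it ends with conditional probability at most $2r/(n-\sqrt n)$. Hence $P^{*2}(\mathcal B)=O(r^2/\sqrt n)$.
\end{proof}

\begin{theorem}\label{thm:tv}
As $n\to\infty$ through even integers,
\[ \sup_{0\leq p\leq1}\ \sup_{t\geq3}\left|d_{TV}(t)-\max\left\{\Phi(np^t),\tfrac12|2p-1|^{nt/2}\right\}\right|\to0,\]
and $d_{TV}(t)\to1$ uniformly in $p$ for $t\leq2$.
\end{theorem}
\begin{proof}
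Since $d_{TV}$ is nonincreasing, Proposition \ref{prop:two} covers $t\leq2$. For $t\geq3$, pass to a subsequence on which $\mu$ has a limit in $[0,\infty]$. If the limit is infinite, use Lemma \ref{lem:unmoved}. If it is $0$, Theorem \ref{thm:density} gives $d_{TV}(t)=\frac12|\beta|+o(1)$. Otherwise $\beta\to0$ by Proposition \ref{prop:fixed}, and
\[ d_{TV}(t)=\tfrac12\E_U\left|e^{-\mu}(1+\mu)^{f_1}-1\right|+o(1)=\Phi(\mu)+o(1).\]
The last step is dominated convergence, since $U(f_1=j)$ is at most $1/j!$ and tends to $e^{-1}/j!$.
\end{proof}

Let $t_{mix}(\eta)$ be the first time at which $d_{TV}\leq\eta$. Cutoff means that $t_{mix}(\eta)/t_{mix}(\eta')\to1$ for all $\eta,\eta'\in(0,1)$.

\begin{corollary}\label{cor:cutoff}
Let $p=p_n\in(0,1)$.

(a) If $np\to\infty$, then for fixed $\eta\in(0,1)$,
\[ t_{mix}(\eta)=\max\left\{3,\left\lceil\frac{\log n-\log\Phi^{-1}(\eta)+o(1)}{\log(1/p)}\right\rceil\right\}.\]

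(b) If $np\to a\in(0,\infty)$, then $d_{TV}(t)\to\frac12e^{-at}$ for fixed $t\geq3$.

(c) If $np\to0$, then $d_{TV}(\lfloor x/(np)\rfloor)\to\frac12e^{-x}$ for fixed $x>0$.

\noindent In particular, the walk has cutoff with $t_{mix}\to\infty$ if and only if $\log(1/p)=o(\log n)$.
\end{corollary}
\begin{proof}
The function $\Phi$ is a continuous increasing bijection from $[0,\infty)$ to $[0,1)$. In (a), $|\beta|\leq e^{-nt\min(p,q)}$ tends to $0$ whenever $\mu$ is bounded. All three parts now follow from Theorem \ref{thm:tv}. If $\log(1/p)=o(\log n)$, then (a) gives cutoff at $\log_{1/p}(n)\to\infty$. Otherwise some subsequence has bounded mixing times, by (a) or (b), or has no cutoff, by (c).
\end{proof}

\section{Separation Distance}\label{separation}

If an $n$-cycle were always least likely, as conjectured in \cite{Bernstein} for $p\geq\frac12$, the separation distance could be read off from the hook eigenvalues. This is not the case.

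\begin{proposition}\label{prop:counter}
For $p=\frac12$ and every even $n\geq4$, an $(n-1)$-cycle is less likely than an $n$-cycle after two steps.
\end{proposition}
\begin{proof}
At $p=\frac12$, all involutions with zero or two fixed points have the same probability $w$. Factorizations of $\sigma$ into two involutions correspond to involutions $x$ with $x\sigma x=\sigma^{-1}$. For an $n$-cycle or an $(n-1)$-cycle, both factors are reflections of the cycle and have zero or two fixed points in $[n]$. The two probabilities are therefore $nw^2$ and $(n-1)w^2$.
\end{proof}

The density will instead be bounded below at all permutations at once. From here through Proposition \ref{prop:half}, let $s\geq3$ be an integer such that $\eps=p^s$ satisfies
\begin{equation}\label{eq:eps}
cn^{-1/2}\leq\eps\leq Cn^{-1/5},
\end{equation}
and put
\[ u=n\eps\log^4n,\qquad L=\lceil n\eps\log^6n\rceil,\qquad\delta=\eps\log^9n.\]
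For a permutation $\tau$ of any set, let $\Delta(\tau)$ be the number of points outside its $r$ longest cycles.

\begin{definition}
A cycle is \emph{long} if its length is at least $L$, and \emph{short} otherwise. A permutation is \emph{good} if it has at most $r$ long cycles, and its $r$ longest short cycles cover all but at most $u$ of the points on short cycles.
\end{definition}

A good permutation is $u$-tame and has at most $u+rL\leq\delta n$ points on short cycles. The first lemma says that the long cycles are already mixed after $s$ steps. Its proof starts from the character expansion of $f_\ell$ due to Alon and Kozma \cite{AK}, which Berestycki and Kozma \cite{BK} applied to transpositions.

\begin{lemma}\label{lem:smooth}
Let $s'\geq s$. There is a probability measure $Q\leq(1+o(1))P^{*s'}$ supported on good permutations, whose value at a good permutation depends only on $f_1,\dots,f_{L-1}$ and the sign. With $Q$-probability $1-o(1)$, no cycle has length in $[L,L+2L/\log n]$.
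\end{lemma}
\begin{proof}
The Frobenius characteristic of $\ell f_\ell$ is $\pp_\ell\mathsf h_{n-\ell}$. So $\ell f_\ell=1+\sum\pm\chi_\lambda$, summed over $\lambda\neq[n]$ for which $\lambda/[n-\ell]$ is a border strip. Such a $\lambda$ is $0$-thin and has $\lambda_1'\leq\ell+1$. Either $\lambda_1=n-\ell$, or else $\lambda_2=n-\ell+1$ and $\lambda_1\leq\ell-1$. Its level is therefore at least $\min(\ell,n-\ell-1)$. With $L_0=\lceil n\eps\log^3n\rceil$, Proposition \ref{prop:high} gives
\begin{equation}\label{eq:AK}
\ell\,\E f_\ell(X_{s'})=1+O(e^{-cL_0})\qquad\text{for }L_0\leq\ell<n-L_0.
\end{equation}
Since $\sum_\ell\ell f_\ell=n$, on average at most $2L_0+1=o(u)$ points lie on cycles shorter than $L_0$. On average there are $O(\log n)=o(r)$ other cycles. By Markov's inequality, $X_{s'}$ is good with probability $1-o(1)$.

On good permutations, Proposition \ref{prop:tail} gives $|F_{s'}-F_{s'}^{<L}|\leq e^{-cL}$, and $F_{s'}^{<L}$ depends only on $f_1,\dots,f_{L-1}$ and the sign. At each good $\sigma$, replace $P^{*s'}(\sigma)$ by the minimum of $P^{*s'}$ over the good permutations sharing these statistics with $\sigma$. Elsewhere replace it by $0$. This loses mass $o(1)$, and normalizing gives $Q$. The last claim follows by summing (\ref{eq:AK}), divided by $\ell$, over the interval.
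\end{proof}

\begin{lemma}\label{lem:product}
Let $n/2\leq N\leq n$. Let $Z_1,Z_2$ be independent and uniform on conjugacy classes of $S_N$ that have at most $r$ cycles, all long. If $\omega\in S_N$ has the sign of $Z_1Z_2$ and $f_1(\omega)\leq2n^{0.9}$, then, uniformly,
\[ \Prob(Z_1Z_2=\omega)=(2+o(1))/N!.\]
\end{lemma}
\begin{proof}
Fourier inversion gives $N!\,\Prob(Z_1Z_2=\omega)=\sum_{\lambda\vdash N}\chi_\lambda(Z_1)\chi_\lambda(Z_2)\chi_\lambda(\omega)/d_\lambda$. Level $0$ contributes $2$. At level $k$, (\ref{eq:roich}) gives $|\chi_\lambda(\omega)|/d_\lambda\leq e^{-ck}$. By Lemma \ref{lem:thin}(a), the levels $k\geq L$ contribute at most $n^{2r}e^{-cL}$. For $k<L$, (\ref{eq:charpoly}) gives $|\chi_\lambda(Z_i)|=|\langle\mathsf s_\nu,\mathsf e_k\rangle|\leq1$.

By dominated convergence it remains to show that $\chi_\lambda(\omega)/d_\lambda\to0$ for each fixed $k\geq1$. By (\ref{eq:charpoly}), $|\chi_\lambda(\omega)|$ is at most $d_\nu$ times the number of $\omega$-invariant sets of size at most $k$. That number is $O(n^{0.9k}+n^{k-1})$, while $d_\lambda$ has order $n^k$.
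\end{proof}

A partial injection $\Gamma$ will be viewed as a set of arrows, forming directed paths and cycles. Write $\Gamma\subset\tau$ if the permutation $\tau$ extends $\Gamma$. The next lemma is a variant of an embedding count of Keller, Lifshitz, Marmor and Sheinfeld \cite[Section 3]{KLMS}, and has essentially the same proof.

\begin{lemma}\label{lem:paths}
Let $\Gamma$ be a uniformly random copy, on $N$ points, of a fixed system of disjoint directed paths with $g\leq N/4$ arrows in all. If $\tau\in S_N$ has $\Delta=\Delta(\tau)\leq N/4$, then
\[ (N)_g\,\Prob(\Gamma\subset\tau)\geq(1-2rg/N)\,e^{-4g\Delta/N}.\]
\end{lemma}
\begin{proof}
Suppose there are $b\leq g$ paths, and so $g+b$ vertices. The left side is the number of embeddings of the paths in $\tau$, divided by $(N-g)_b$. Cut each of the $r$ longest cycles of $\tau$ once, and join them into one cycle of length $N-\Delta$. Contracting the paths shows that they have at least $(N-\Delta-g)_b$ embeddings in this cycle. By rotational symmetry, a given arrow is used by a fraction $g/(N-\Delta)\leq2g/N$ of all its embeddings. Those that avoid the at most $r$ new arrows are embeddings in $\tau$. Finally,
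\[ (N-\Delta-g)_b/(N-g)_b\geq(1-2\Delta/N)^b\geq e^{-4g\Delta/N}.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:trapped}
Let $Y_1,Y_2$ be independent and uniform on good conjugacy classes. Let $D$ be the set of points on a short cycle of $Y_1$ or of $Y_2$. The expected number of points that are not fixed by both $Y_1$ and $Y_2$, and whose cycle under $Y_2Y_1$ lies in $D$, is $O(n\delta^3+\delta)$.
\end{lemma}
\begin{proof}
Let $x_0$ be such a point. For $0\leq j\leq3$ put $y_j=Y_1x_j$ and $x_{j+1}=Y_2y_j$. Suppose these nine points take $v$ distinct values. The arrows $x_j\to y_j$ divide the $v$ points into cycles and paths, possibly single points. Call these the $1$-components. The arrows $y_j\to x_{j+1}$ likewise define the $2$-components. Mark an $i$-component if it lies in a short cycle of $Y_i$. In particular, every component that is a cycle is marked.

There are boundedly many patterns of equalities and marks. Fix one with $k_i$ $i$-components, of which $h_i$ are marked. An embedding of a component in a given permutation is determined by the image of one point. There are at most $n$ choices for it, and at most $\delta n$ if the component is marked. So $Y_i$ realizes its part of the pattern on $v$ specified points with probability $O(\delta^{h_i}n^{k_i-v})$. The expected number of occurrences of the pattern is thus
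\[ O\left(\delta^{h}n^{k_1+k_2-v}\right),\qquad h=h_1+h_2.\]

Form the bipartite multigraph whose vertices are the components, with each point an edge joining its two components. The sequence $x_0,y_0,x_1,\dots,x_4$ is a walk using every edge. It crosses each $x_j$ towards its $1$-component and each $y_j$ towards its $2$-component. So the graph is connected, and $k_1+k_2-v\leq1$ with equality only for a tree. Each $x_j$ lies in $D$ and so has a marked endpoint. Patterns that are not trees therefore contribute $O(\delta)$. It remains to show that $h\geq3$ for a tree.

Suppose $x_j=x_0$ for some $j\geq1$. Then $x_0,y_0,\dots,y_{j-1}$ is a closed walk using every edge of a tree, so it crosses every edge in both directions. Every component is then a cycle, and $h=v+1$. Since $x_0$ is not a common fixed point, $v\geq2$.

Otherwise $x_0,\dots,x_4$ are distinct. If $h\leq2$, three of these edges meet the same marked vertex $w$, and they are all crossed towards $w$ or all crossed away from it. The walk must then make excursions from $w$ and back in two different branches of the tree. At the farthest vertex of each excursion it crosses the same edge twice in a row. That vertex is a fixed point of $Y_1$ or of $Y_2$, so it is marked. Together with $w$ this gives three marked vertices, a contradiction.
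\end{proof}

These four lemmas combine to describe the walk at half time. Put
\[\phi(\Delta)=e^{-16\delta\Delta}\,\one\{\Delta\leq n^{0.9}\}.\]

\begin{proposition}\label{prop:half}
Let $2s\leq T\leq2s+2$. There are a random set $A\subset[n]$, a random permutation $\rho$ of $A$, and a random sign $\xi$, whose joint law is invariant under relabeling $[n]$, such that:

(a) $\E\xi=(2p-1)^{nT/2}+o(1)$.

(b) With probability $1-o(1)$, both $|A|$ and $f_1(\rho)$ are $np^T+o(np^T+\log n)$.

(c) Uniformly over $\tau\in S_n$,
\[ P^{*T}(\tau)\geq(2-o(1))\,\E\left[\frac{\one\{\rho\subset\tau,\ \sgn\tau=\xi\}}{(n-|A|)!}\,\phi\big(\Delta(\tau|_{A^c})\big)\right].\]
\end{proposition}
\begin{proof}
Write $T=s_1+s_2$ with $s_i\geq s$. Let $Y_1,Y_2$ be independent, with the laws given by Lemma \ref{lem:smooth} for $s_1,s_2$. Let $D$ be as in Lemma \ref{lem:trapped}, so that $|D|\leq2\delta n$, and let $G=[n]\setminus D$.

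Let $\mathcal G$ be the event that every long cycle of $Y_1$ and of $Y_2$ has at least $L$ points in $G$. Given $Y_1$, each of its long cycles has on average at most a fraction $\delta$ of its points in $D$. The same holds for $Y_2$. So with probability at least $1-2r\delta\log n$, no long cycle has more than a fraction $1/\log n$ in $D$. By the last claim of Lemma \ref{lem:smooth}, $\Prob(\mathcal G)\to1$. Condition on $\mathcal G$ from now on. The law of $(Y_1,Y_2)$ remains invariant under relabeling. It is at most $(1+o(1))P^{*s_1}\otimes P^{*s_2}$, and so is within $o(1)$ of this product in total variation.

Let $\xi=\sgn(Y_1Y_2)$, which gives (a). Let $\Gamma$ be the restriction of $Y_1Y_2$ to $Y_2^{-1}D$. Let $\rho$ consist of the cycles of $\Gamma$, and let $A$ be the set they cover.

For (b), note that $Y_2A$ is the union of the cycles of $Y_2Y_1$ contained in $D$. Every common fixed point of $Y_1,Y_2$ is a fixed point of $\rho$. By Lemma \ref{lem:trapped}, $A$ has on average $O(n\delta^3+\delta)$ other points. Since $3s-T\geq s/3$,
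\[ n\delta^3\leq np^T\eps^{1/3}\log^{27}n=o(np^T).\]
The common fixed points may be counted under $P^{*s_1}\otimes P^{*s_2}$. As $\psi_{[n-1,1]}=(np-1)/(n-1)$ lies in $[0,p]$, their expected number is at most $n(p^{s_1}+1/n)(p^{s_2}+1/n)=np^T+o(1)$. They include the $N_T$ points never moved, so with probability $1-o(1)$ there are no others. Lemma \ref{lem:unmoved} now gives (b).

For (c), let $Z_i$ be the permutation of $G$ obtained by deleting the points of $D$ from the cycles of $Y_i$, extended by the identity on $D$. Define $\pi_1,\pi_2$ by
\[ Y_1=\pi_1Z_1,\qquad Y_2=Z_2\pi_2.\]
The permutation $\pi_1$ records the short cycles of $Y_1$ and, for each $x\in G$, the run of points of $D$ immediately before $x$ in $Y_1$. For any $Z\in S_G$, the product $\pi_1Z$ is obtained from $Z$ by putting back these cycles and runs. The same holds for $Z\pi_2$, with the runs after each $x$ in $Y_2$. Each $\pi_i$ moves at most $2|D|$ points.

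Now replace $Z_1,Z_2$ by arbitrary conjugates in $S_G$. All their cycles are long, by $\mathcal G$. So the new $Y_i$ have the same short cycles, the same signs and the same numbers of long cycles as before. The new pair is good, lies in $\mathcal G$, and has the same $G,\pi_1,\pi_2$. By Lemma \ref{lem:smooth} it has the same probability. Hence, given $G,\pi_1,\pi_2$ and the classes of $Z_1,Z_2$, the $Z_i$ are independent and uniform on those classes.

The coset $\pi_1S_G\pi_2$ is the set of permutations extending $\Gamma$. The right side of (c) vanishes unless $f_1(\tau)\leq n^{0.9}+2\delta n+r$, and in that case $\pi_1^{-1}\tau\pi_2^{-1}$ has at most $2n^{0.9}$ fixed points. Lemma \ref{lem:product} gives
\[ P^{*T}(\tau)\geq(1-o(1))\,\Prob(\pi_1Z_1Z_2\pi_2=\tau)\geq(2-o(1))\,\E\left[\frac{\one\{\Gamma\subset\tau,\ \sgn\tau=\xi\}}{|G|!}\right].\]
Condition on $A,\rho,\xi$ and the lengths of the paths of $\Gamma$. By invariance, the paths are placed uniformly in $A^c$. They have $g\leq2\delta n$ arrows, and $|G|=n-|A|-g$. Lemma \ref{lem:paths} with $N=n-|A|$ gives (c), since $r\delta\to0$.
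\end{proof}

\begin{theorem}\label{thm:sep}
As $n\to\infty$ through even integers,
\[ \sup_{0\leq p\leq1}\ \sup_{t\geq12}\left|\sep(t)-1+e^{-np^t}\left(1-|2p-1|^{nt/2}\right)\right|\to0.\]
The corresponding lower bound on $\sep(t)$ holds uniformly over all $t$.
\end{theorem}
\begin{proof}
If $t\leq2$ or $\mu\to\infty$, then $\sep(t)\geq d_{TV}(t)\to1$. So let $t\geq3$ and let $\mu$ be bounded. The derangements of either sign have uniform measure tending to $1/(2e)$. Averaging over one of these two sets, Theorem \ref{thm:density} gives $\min F_t\leq e^{-\mu}-|\beta|+o(1)$. Since $\mu\beta\to0$, this is the lower bound on $\sep(t)$. It remains to prove, for $t\geq12$ and uniformly in $\sigma$, that
\begin{equation}\label{eq:goal}
F_t(\sigma)\geq e^{-\mu}(1+\beta\sgn\sigma)-o(1).
\end{equation}
Let $t_1=\lfloor t/2\rfloor$, $t_2=t-t_1$ and $\mu_i=np^{t_i}$. Then $p\mu_1\leq\mu_2\leq\mu_1$ and $\mu_1\mu_2=n\mu$.

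Suppose first that $\mu_1\to0$. By Theorem \ref{thm:density}, $F_{t_i}$ is within $o(1)$ in $L^1(U)$ of $H_i=1+(2p-1)^{nt_i/2}\sgn$, and $0\leq H_i\leq2$. With convolution taken with respect to $U$,
\[ F_t\geq\min(F_{t_1},H_1)*\min(F_{t_2},H_2)\geq H_1*H_2-o(1)=1+\beta\sgn-o(1).\]

So assume $\mu_1\geq c$, and put $s=\lfloor t/4\rfloor\geq3$. Then $2s\leq t_i\leq2s+2$ and $t/5\leq s\leq t_1/2$, so (\ref{eq:eps}) holds. Let $(A_i,\rho_i,\xi_i)$ be independent triples given by Proposition \ref{prop:half} at times $t_1,t_2$. By part (a),
\[ 2\,\Prob(\xi_1\xi_2=\sgn\sigma)=1+\beta\sgn\sigma+o(1).\]
Condition on signs with $\xi_1\xi_2=\sgn\sigma$ and on cycle types of $\rho_1,\rho_2$ that satisfy part (b). The $\rho_i$ are then placed independently and uniformly in $[n]$, and $\E$ now refers to these placements. Put $a_i=|A_i|$ and
\[ \Sigma=\frac{2\,n!}{(n-a_1)!\,(n-a_2)!}\ \E\sum_{\tau_1,\tau_2}\phi\big(\Delta(\tau_1|_{A_1^c})\big)\,\phi\big(\Delta(\tau_2|_{A_2^c})\big),\]
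where the sum is over $\tau_1\tau_2=\sigma$ with $\rho_i\subset\tau_i$ and $\sgn\tau_i=\xi_i$. Inserting part (c) into $P^{*t}=P^{*t_1}*P^{*t_2}$ reduces (\ref{eq:goal}) to the bound $\Sigma\geq e^{-\mu}-o(1)$.

Let $a=2\mu_1+\log n$, so that $a_1,a_2\leq a$. Since $t_1\geq6t/13$, we have $a\leq Cn^{7/13}$. Hence
\[ a_1a_2/n=\mu+o(1),\qquad\delta a^2/n\to0.\]

Call a placement \emph{$j$-compatible} if $A_1\cap A_2$ and $A_1\cap\sigma A_2$ are the same set of $j$ points, each fixed by $\rho_1$, $\rho_2$ and $\sigma$. The conditions $\rho_i\subset\tau_i$ say that $\tau_1=\rho_1$ on $A_1$ and $\tau_1=\sigma\rho_2^{-1}$ on $A_2$. For a $j$-compatible placement they prescribe $\tau_1$ injectively on $a_1+a_2-j$ points. The sum in $\Sigma$ then has $\frac12(n-a_1-a_2+j)!$ terms.

Let $V_i=|A_i\cap\sigma A_i|\leq a$. The fully prescribed cycles of $\tau_1$ outside $A_1$ lie in $A_2\cap\sigma A_2$. Those of $\tau_2$ outside $A_2$ lie in $A_1\cap\sigma^{-1}A_1$. For a uniformly chosen term, contracting the prescribed paths turns the remaining cycles of $\tau_i$ into those of a uniform permutation of a given sign. There are at most $r$ of them with probability $1-o(1)$. So for all but a fraction $o(1)$ of the terms, the two values of $\Delta$ are at most $V_2$ and $V_1$. Also
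\[ \frac{n!\,(n-a_1-a_2+j)!}{(n-a_1)!\,(n-a_2)!}\geq\left(\frac n2\right)^j\frac{(n)_{a_1}}{(n-a_2)_{a_1}}\geq\left(\frac n2\right)^je^{a_1a_2/n}.\]
Therefore, for every $j$,
\begin{equation}\label{eq:sigma}
\Sigma\geq(1-o(1))\,e^{\mu}\left(\frac n2\right)^j\E\left[\one\{j\text{-compatible}\}\,e^{-16\delta(V_1+V_2)}\right].
\end{equation}
The choice of $j$ depends on $f=f_1(\sigma)$. Put $y=\delta af/n$.

\smallskip\noindent Case 1: $y\leq1/\log n$. Take $j=0$. Since $\E V_i\leq af/n+a^2/n$, the variable $\delta(V_1+V_2)$ tends to $0$ in probability. The placement is $0$-compatible when $A_1$ avoids $A_2\cup\sigma A_2$. This has probability at least $(n-2a_2)_{a_1}/(n)_{a_1}=e^{-2\mu}+o(1)$. So (\ref{eq:sigma}) gives $\Sigma\geq e^{-\mu}-o(1)$.

\smallskip\noindent Case 2: $y>1/\log n$. Then $a>1/(\delta\log n)$, so $a\leq3\mu_1$. Moreover $\mu_2\geq p\mu_1\geq\eps^{1/3}a/3$, which exceeds a positive power of $n$. Hence $f_1(\rho_i)=(1+o(1))\mu_i$. Take $j=\lceil y\rceil$. Then
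\begin{equation}\label{eq:j}
j\leq y\log n\leq3\delta\mu_1f\log(n)/n,
\end{equation}
which shows that $j\leq f$ and $j=o(\mu_2)$.

Let $I$ be a set of $j$ fixed points of $\sigma$. With probability at least $(\mu_1\mu_2/(4n^2))^j$, it consists of fixed points of both $\rho_1$ and $\rho_2$. Given this, the sets $A_i\setminus I$ are independent and uniform in $[n]\setminus I$. As in Case 1, the placement is then $j$-compatible with probability at least $e^{-2\mu}-o(1)\geq c$. The conditional mean of $\delta V_i$ is at most $\delta j+2y+o(1)\leq3j$. By Markov's inequality, with conditional probability at least $c/2$ the placement is $j$-compatible and $\delta(V_1+V_2)\leq Cj$. These events are disjoint for different $I$, since on them $I=A_1\cap A_2$. By (\ref{eq:sigma}) and (\ref{eq:j}),
\[ \Sigma\geq c\left(\frac n2\right)^j\binom fj\left(\frac{\mu_1\mu_2}{4n^2}\right)^je^{-Cj}\geq\left(\frac{cf\mu_1\mu_2}{jn}\right)^j\geq\left(\frac{c\mu_2}{\delta\log n}\right)^j\geq1.\]
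This proves (\ref{eq:goal}).
\end{proof}

\end{document}
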